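\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Supp}{{\sf Supp}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{On the Redundancy of Long Codes with Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopalan, Huang, Simitci and Yekhanin proved that a linear $[n,k,d]_q$ code with information locality $r$ satisfies $n-k\geq\lceil k/r\rceil+d-2.$ Codes attaining this bound are called optimal. For $d\geq 5$ the bound ceases to be tight once the code is long compared to $q.$ The order of the length at which this happens is known for $d=5.$ For $d=6$ and $r\geq 5$ it was known to lie between $q^2$ and $q^3.$

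We show that the correct exponent is $11/4.$ Optimal codes of distance $6$ have length $O(q^{11/4})$ over every field, and for $r\geq 5$ there are explicit optimal codes of length $q^{11/4-o(1)}$ over all large prime fields.

More generally, we determine the exact minimum redundancy at distance $6$ over large prime fields, for every fixed locality and all lengths polynomial in $q$ that are not close to one of an explicit sequence of thresholds. We also obtain a power saving in the general bound $n=O(q^3)$ for optimal codes of every distance $d\equiv 2\pmod 4.$
\end{abstract}

\section{Introduction}

A storage system that uses an erasure code should be able to rebuild a lost symbol by reading only a few others. A symbol has {\it locality} $r$ if it can be computed from at most $r$ other symbols. An $(r,d)$-{\it code} is a linear code of distance $d$ whose information symbols have locality $r.$ Gopalan, Huang, Simitci and Yekhanin~\cite{GHSY} showed that every such code satisfies
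\begin{equation}\label{Eqn:GHSY}
n-k\geq\left\lceil\frac{k}{r}\right\rceil+d-2,
\end{equation}
and called a code {\it optimal} if equality holds.

The field size $q$ does not appear in~(\ref{Eqn:GHSY}). Pyramid codes~\cite{HCL} and the codes of Tamo and Barg~\cite{TB} attain the bound at lengths up to about $q.$ Since small fields are cheaper to compute in, one would like to know how much longer an optimal code can be, and what replaces~(\ref{Eqn:GHSY}) beyond that length. Guruswami, Xing and Yuan~\cite{GXY} showed that the length is unbounded for $d\leq 4,$ and that for $d=5$ and large $r$ the maximal length is $\Theta(q^2).$ For $d=6$ their bounds are $\Omega(q^2)$ and $O(q^3).$

\subsection{Our results}

We determine the dependence on the field at distance $6.$ Write the redundancy as $n-k=\lceil k/r\rceil+e,$ so that~(\ref{Eqn:GHSY}) says $e\geq 4.$ Let $j=r\lceil k/r\rceil-k.$ We prove that
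\begin{equation}\label{Eqn:Main}
k=O\left(q^{\beta(e,j)}\right),\qquad\mbox{where}\quad
\beta(e,j)=\begin{cases} e-1-2^{2-e} & \mbox{if } j\geq e,\\ e-2 & \mbox{if } j<e.\end{cases}
\end{equation}
We also show that over large prime fields every $k\leq q^{\beta(e,j)-\epsilon}$ in the given residue class is attained (theorem~\ref{Thm:Six}). Thus, when $\log_qk$ is bounded and stays away from the thresholds $\beta(e,j),$ the minimum redundancy is {\it exactly} $\lceil k/r\rceil+e,$ where $e\geq 4$ is the least integer with $\log_qk<\beta(e,j).$ The bound needs no assumption on the repair groups or on the divisibility of $n.$ We prove a corresponding result for codes in which all symbols have locality $r.$ The first line of~(\ref{Eqn:Main}) is the main contribution; the second follows from standard arguments.

The case $e=4$ gives the maximal length of optimal codes of distance $6$ (corollary~\ref{Cor:Optimal}). For $r\geq 5$ it is $q^{11/4-o(1)},$ whether locality is required of the information symbols or of all symbols. So neither the known upper bound nor the known constructions had the right exponent. This determines the exponent in the distance-$6$ case of Open Problem~3 of Liu, Wu, Xing and Yuan~\cite{LWXY}. For $r\in\{2,3\}$ and locality of all symbols, we attain the known upper bound $q^{3/2}$ up to a factor $q^{o(1)}.$

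Two results concern larger distances. First, optimal $(r,d)$-codes with $r\geq 2$ and $d\equiv 2\pmod 4,$ $d\geq 6,$ satisfy
\begin{equation}\label{Eqn:LargeD}
n=O\left(q^{3-2^{6-d}/(d-2)}\right).
\end{equation}
Second, for disjoint repair groups of local distance $\delta$ and global distance $2\delta+2,$ we find the exact exponent $\delta+1-2^{-\delta}$ for every $\delta\geq 2.$

We do not determine the maximal length of optimal $(r,d)$-codes for $d\geq 7.$ An optimal code of distance $7$ and length $q^{2+\epsilon}$ would give a cap of that order in $\PG(4,q),$ and to our knowledge no such caps are known. Also, our bounds hold over all finite fields, but the construction matching the first line of~(\ref{Eqn:Main}) is over prime fields only.

\subsection{Related work}

{\it Long optimal codes.} Codes of distance $6$ and length $\Omega(q^2)$ were obtained in~\cite{GXY}, and explicitly by Jin~\cite{Jin}. Xing and Yuan~\cite{XY} extended the bound $O(q^3)$ to all $d\geq 5.$ Liu et al.~\cite{LWXY} gave bounds that do not assume disjoint repair groups.\footnote{Theorem 1.5 of~\cite{LWXY} lists further bounds that depend on $d$ modulo $r+1,$ presented there as bounds for relatively large distance. Read at $d=6\leq r,$ its part (iii) would give $O(q^{5/2}).$ Our construction shows that it does not extend to that range.} For $d=6$ and disjoint groups, the bound $O(q^{3/2})$ is due to Chen et al.~\cite{CFXHF} when $r=2$ and to Fang et al.~\cite{FCXF} when $r=3.$ These two papers describe such codes by configurations of points and lines, as we do. For $r=3,$ Ihringer and Zhou~\cite{IZ} reached length $q^{1.2334}$ over prime fields, and exponents approaching $5/4$ over extension fields.

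\smallskip

{\it Induced matchings and number fields.} Hunter, Pohoata, Verstra\"ete and Zhang~\cite{HPVZ} built large induced point-line matchings from tangents to parabolas and square-difference-free sets. The codes of~\cite{IZ} are built on that construction. Pohoata~\cite{Poh} replaced the square-difference-free set by the trace-zero elements of a totally real field, and obtained matchings of size $q^{3/2-\epsilon}$ in $\F_q^2.$ Our construction uses both ideas. We add a recursion over several scales, and a choice of parity checks that controls all the lines of a repair group at once. Number fields were also used recently by Yekhanin~\cite{Yek}, for nonlinear codes over fixed alphabets.

\smallskip

{\it Nikodym sets.} Our bound rests on the statement that induced matchings in $\F_q^N$ have size $O(q^{N-2^{1-N}}).$ Equivalently, weak Nikodym sets miss at most that many points. Chao and Yu~\cite{CY} conjectured the bound $O(q^{N-1/N}),$ and proved it for algebraically spread sets of lines. Our codes show that this conjecture fails for $N\geq 3.$ Like~\cite{CY}, we use the method of multiplicities~\cite{DKSS}. We have an indistinct recollection of seeing the exponent $N-2^{1-N}$ mentioned in connection with Nikodym sets, but know of no source for it. We therefore prove the statement in full, without claiming priority for it.

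\subsection{Organization}

Section~\ref{Sec:Matchings} bounds the size of induced matchings. Section~\ref{Sec:Lower} derives the lower bounds on redundancy, and section~\ref{Sec:Constructions} gives the constructions. In section~\ref{Sec:Six} we combine the two at distance $6.$ Section~\ref{Sec:Delta} treats repair groups of larger distance.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item All codes are linear, and $[n]=\{1,\ldots,n\}.$
\item $\PG(N,q)$ is the projective space of $\F_q^{N+1}.$
\item Implied constants may depend on $r,d,e,\delta,N$ and $\epsilon,$ but never on $q,n$ or $k.$
\item We write $\mu(e)=e-1-2^{2-e}.$ Thus $\mu(3)=3/2$ and $\mu(4)=11/4.$
\end{itemize}

A coordinate of a code $\C$ has locality $r$ if it lies in the support of a word of $\C^\perp$ of weight at most $r+1.$ The code has {\it locality} $r$ if all its coordinates do. It has {\it information locality} $r$ if the coordinates of some information set do.

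\begin{definition}
Fix $r.$ An $[n,k]_q$ code has {\em information excess at most $e$} if it has information locality $r$ and $n-k\leq\lceil k/r\rceil+e.$ It has {\em all-symbol excess at most $e$} if it has locality $r$ and $n-k\leq\lceil n/(r+1)\rceil+e.$
\end{definition}

By~(\ref{Eqn:GHSY}), an $(r,d)$-code is optimal if and only if it has information excess at most $d-2.$

\begin{definition}
An {\em induced matching} of size $L$ in $\F_q^N,$ or in $\PG(N,q),$ consists of points $p_1,\ldots,p_L$ and lines $\ell_1,\ldots,\ell_L$ of that space such that $p_i\in\ell_{i'}$ if and only if $i=i'.$
\end{definition}

\section{A Bound for Induced Matchings}\label{Sec:Matchings}

\begin{theorem}\label{Thm:Matching}
An induced matching in $\F_q^N$ or in $\PG(N,q)$ has size $O(q^{N-2^{1-N}}).$
\end{theorem}

We will show that the lines of a large matching lie in a hypersurface of small degree, and then repeat the argument inside each component. For this we need to count polynomials on a variety.

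Let $\F$ be the algebraic closure of $\F_q.$ Let $X\subseteq\F^N$ be an irreducible variety of dimension $m\geq 1$ and degree $\Delta,$ with ideal $I\subseteq\F[t_1,\ldots,t_N].$ Let $H(D)$ be the dimension of the space of polynomials of degree at most $D$ modulo $I.$ This is the Hilbert function of the projective closure of $X.$ We use two known results.
\begin{itemize}
\item Chardin's bound~\cite{Cha}: $H(D)\leq\Delta\binom{D+m}{m}$ for all $D\geq 1.$
\item B\'ezout's inequality: if $f\notin I$ has degree at most $D,$ then the irreducible components of $X\cap\{f=0\}$ have dimension $m-1,$ and their degrees sum to at most $\Delta D.$
\end{itemize}
Fix an integer $u\geq 1.$ For $p\in\F_q^N$ let $\mathfrak{m}_p$ be the ideal of $p,$ and put $b_p=\dim\F[t]/(I+\mathfrak{m}_p^u).$

\begin{lemma}\label{Lemma:Hilbert}
The following statements hold.
\begin{enumerate}
\item If $p\in X,$ then $b_p\geq\binom{u+m-1}{m}.$
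\item $\sum_{p\in\F_q^N}b_p\leq H\big(q(u-1)+N(q-1)\big).$
\item If $D'\geq D,$ then $H(D')\leq H(D)\exp\big(N(D'-D)/(D+1)\big).$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The associated graded ring of $X$ at $p$ is generated in degree one and has Krull dimension $m.$ By Noether normalization it contains a polynomial ring in $m$ elements of degree one. The number $b_p$ is the total dimension of its parts of degree below $u.$

(2) By the Chinese remainder theorem, $\F[t]$ maps onto $\bigoplus_p\F[t]/(I+\mathfrak{m}_p^u).$ The products $\prod_i t_i^{a_i}(t_i^q-t_i)^{c_i}$ with all $a_i\leq q-1$ span $\F[t].$ Those with $\sum_i c_i\geq u$ lie in every $\mathfrak{m}_p^u,$ and the others have degree at most $q(u-1)+N(q-1).$ So the polynomials of at most this degree, taken modulo $I,$ already map onto the direct sum.

(3) Take an initial ideal of the homogenization of $I.$ The monomials in $N+1$ variables outside it are closed under taking divisors, and $H(D)$ of them have degree $D.$ Give the pair consisting of such a monomial $t^a$ of degree $D+1$ and its divisor $t^a/t_i$ the weight $a_i.$ Each monomial of degree $D+1$ has total weight $D+1,$ and each monomial of degree $D$ has total weight at most $D+N+1.$ Hence $H(D+1)\leq(1+N/(D+1))H(D).$ The claim follows by iteration.
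\end{proof}

\begin{lemma}\label{Lemma:Variety}
If all lines of an induced matching of size $L$ in $\F_q^N$ lie in $X,$ then $L=O(\Delta q^{m-2^{1-m}}).$
\end{lemma}
\begin{proof}
Here a line is identified with its Zariski closure. Since $L\leq q^N,$ we may assume that $q$ is large in terms of $N.$ We use induction on $m.$ If $m=1,$ then $X$ contains at most one line and $L\leq 1.$ Let $m\geq 2,$ and put
$$u=\left\lceil q^{2^{1-m}}\right\rceil,\qquad D=u(q-1)-1,\qquad D'=q(u-1)+N(q-1).$$
Then $N^2\leq u\leq q-1.$ If $L\leq 2N^2\Delta q^m/u$ we are done, so assume the opposite.

We have $(D'-D)/(D+1)=1/(q-1)+(N-1)/u\leq N/u.$ Part (3) of lemma~\ref{Lemma:Hilbert} and Chardin's bound give
$$H(D')-H(D)\leq\frac{2N^2}{u}\,\Delta\binom{D+m}{m}\leq\frac{2N^2}{u}\,\Delta q^m\binom{u+m-1}{m}<L\binom{u+m-1}{m}.$$
Let $P\subseteq X$ be the set of points of the matching. By parts (1) and (2),
$$\sum_{p\in\F_q^N\setminus P}b_p\leq H(D')-L\binom{u+m-1}{m}<H(D).$$
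Hence there is a polynomial $f\notin I$ of degree at most $D$ that lies in $I+\mathfrak{m}_p^u$ for every $p\in\F_q^N\setminus P.$

A line of the matching lies in $X$ and has $q-1$ rational points outside $P.$ The restriction of $f$ to the line vanishes to order at least $u$ at each of them. Since $D<u(q-1),$ the restriction is zero. Thus every line lies in some component of $X\cap\{f=0\}.$ Assign each line to one such component. The induction hypothesis and B\'ezout's inequality give
$$L=O\left(\Delta D\,q^{m-1-2^{2-m}}\right)=O\left(\Delta u\,q^{m-2^{2-m}}\right)=O\left(\Delta q^{m-2^{1-m}}\right).\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem~\ref{Thm:Matching}]
For $\F_q^N,$ apply lemma~\ref{Lemma:Variety} with $X=\F^N.$ The space $\PG(N,q)$ is covered by $N+1$ affine charts. The points of a matching that lie in one chart, together with their lines, form an induced matching in that chart.
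\end{proof}

\section{Lower Bounds on Redundancy}\label{Sec:Lower}

We first show that a long code of bounded excess consists almost entirely of disjoint repair groups. The counting follows~\cite[lemma 3.1]{GXY}.

Let $\C$ have information excess or all-symbol excess at most $e.$ In the first case let $W$ be an information set of coordinates of locality $r.$ In the second case let $W=[n].$ Choose words ${\bf w}_1,\ldots,{\bf w}_g\in\C^\perp$ of weight at most $r+1$ one at a time, so that each support $T_i=\Supp({\bf w}_i)$ contains an element of $W$ not covered earlier. Stop when $U=\bigcup_i T_i$ contains $W.$ The words ${\bf w}_i$ are independent. Complete them to a basis of $\C^\perp$ by $h=n-k-g$ further words, and let $\phi:\F_q^n\to\F_q^h$ record the inner products with these $h$ words.

We call $T_i$ {\it clean} if it has size $r+1$ and meets no other $T_{i'}.$ Let $G$ be the number of clean sets.

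\begin{lemma}\label{Lemma:Structure}
We have $h\leq e$ and $G\geq n/(r+1)-O(1).$
\end{lemma}
\begin{proof}
The restriction of $\C$ to $U$ has dimension $k$ and satisfies $g$ independent checks. Therefore
\begin{equation}\label{Eqn:U}
n-h=k+g\leq|U|\leq g(r+1).
\end{equation}
This gives $g\geq\lceil k/r\rceil,$ and $g\geq\lceil n/(r+1)\rceil$ when $W=[n].$ In both cases $h\leq e.$

Put $Z=g(r+1)-|U|,$ and recall that $g\leq n-k.$ In the first case $Z\leq gr-k\leq r(e+1).$ In the second case $Z=g(r+1)-n\leq(r+1)(e+1).$ If $m_t$ denotes the number of sets $T_i$ containing $t,$ then
$$Z=\sum_i(r+1-|T_i|)+\sum_{t\in U}(m_t-1).$$
So at most $2Z$ sets fail to be clean. Finally, $g\geq(n-e)/(r+1)$ by~(\ref{Eqn:U}).
\end{proof}

A {\it local word} is a vector that is supported in a clean set $T_i$ and orthogonal to ${\bf w}_i.$ A sum of local words is orthogonal to all of ${\bf w}_1,\ldots,{\bf w}_g,$ so it is a codeword exactly when $\phi$ vanishes on it. Any two coordinates of a clean set support a local word of weight $2.$

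\begin{theorem}\label{Thm:Lower}
Let $r\geq 2,$ $s\geq 1$ and $e>2s.$ If a code of distance at least $4s+2$ has information excess or all-symbol excess at most $e,$ then
$$n=O\left(q^{(\mu(e)+1)/s-1}\right).$$
In particular, $n=O(q^{\mu(e)})$ when $s=1.$
\end{theorem}
\begin{proof}
Appending zero coordinates, we regard $\phi$ as a map to $\F_q^e.$ In each clean set $T_i$ fix three coordinates. Let ${\bf b}_i$ be a local word of weight $2$ on the first and second, and ${\bf b}'_i$ one on the first and third.

Consider all vectors ${\bf c}=\sum_{i\in S}\lambda_i{\bf b}_i,$ where $S$ indexes $s$ clean sets, all $\lambda_i$ are nonzero, and $\lambda_{\min S}=1.$ There are $\binom{G}{s}(q-1)^{s-1}$ of them, and no two are proportional. Put ${\bf c}^+={\bf b}'_{\min S}.$ A nontrivial combination of ${\bf c}$ and ${\bf c}^+$ is nonzero and has weight at most $2s+1,$ so it is not a codeword. Thus $\phi({\bf c})$ is a point of $\PG(e-1,q),$ and together with $\phi({\bf c}^+)$ it spans a line.

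Suppose that the point of $\tilde{\bf c}$ lies on the line of ${\bf c}.$ Then some vector $\tilde{\bf c}-\lambda{\bf c}-\lambda'{\bf c}^+$ is a codeword. Its weight is at most $4s+1,$ so it is zero. Both $\tilde{\bf c}$ and ${\bf c}$ vanish on the third coordinate of every clean set, which forces $\lambda'=0.$ Hence $\tilde{\bf c}={\bf c}.$

We have obtained an induced matching in $\PG(e-1,q).$ Theorem~\ref{Thm:Matching} gives $\binom{G}{s}(q-1)^{s-1}=O(q^{\mu(e)}),$ and lemma~\ref{Lemma:Structure} completes the proof.
\end{proof}

Taking $d=4s+2$ and $e=d-2$ proves~(\ref{Eqn:LargeD}). For some residues of $k$ modulo $r,$ a simpler argument gives more.

\begin{theorem}\label{Thm:Residue}
Let $r\geq 1$ and $e\geq 4.$ If a code of distance at least $6$ has information excess at most $e,$ and $j=r\lceil k/r\rceil-k$ is smaller than $e,$ then $n=O(q^{e-2}).$
\end{theorem}
\begin{proof}
Choose a local word ${\bf b}_i$ of weight $2$ in each clean set. The vectors $\phi({\bf b}_i)$ are nonzero and pairwise non-proportional. If $h\leq e-1,$ this gives $G=O(q^{e-2}).$

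If $h=e,$ then $g=\lceil k/r\rceil$ and $n=g(r+1)-j+e>|U|.$ Let ${\bf v}$ be the unit vector of a coordinate outside $U.$ It is orthogonal to every ${\bf w}_i.$ Combinations of ${\bf v},{\bf b}_i$ and ${\bf b}_{i'}$ have weight at most $5,$ so the images of these three vectors under $\phi$ are independent whenever $i\neq i'.$ Thus the vectors $\phi({\bf b}_i)$ give distinct projective points in $\F_q^e/\langle\phi({\bf v})\rangle,$ and again $G=O(q^{e-2}).$ Now apply lemma~\ref{Lemma:Structure}.
\end{proof}

\section{Constructions}\label{Sec:Constructions}

\subsection{Locality for all symbols}

We will label repair groups by small algebraic integers. A light codeword then yields congruences modulo $q$ whose terms are so small that they must be equalities. Positivity of the trace of a square rules these equalities out, as in~\cite{Poh}.

For an element $a$ of a totally real field $K$ of degree $\rho,$ let $|a|$ be the largest absolute value of a conjugate of $a.$ Put $\tau(a)=\mathrm{Tr}_{K/\mathbb{Q}}(a)/\rho$ and $\|a\|=\tau(a^2)^{1/2}.$ Then $|ab|\leq|a||b|$ and $\|a\|\leq|a|.$ By the Cauchy--Schwarz inequality, $\tau(ab)\geq-\|a\|\|b\|.$

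\begin{lemma}\label{Lemma:Ring}
Let $\rho=2^v$ with $v\geq 1.$ For every sufficiently large prime $q$ there are a subring $R$ of a totally real field of degree $\rho$ and a ring homomorphism $a\mapsto\bar a$ from $R$ to $\F_q$ with the following properties.
\begin{enumerate}
\item Every nonzero $a\in R$ has $\|a\|\geq 1.$
\item If $\bar a=0$ and $|a|<q^{1/\rho},$ then $a=0.$
\item For $A\geq 1,$ the set $B(A)=\{a\in R:\tau(a)=0,\ |a|\leq A\}$ has at least $c_\rho A^{\rho-1}$ elements, where $c_\rho>0$ depends only on $\rho.$
\end{enumerate}
\end{lemma}
\begin{proof}
Modulo squares, the first $v+1$ primes generate a group isomorphic to $\F_2^{v+1}.$ The quadratic residues modulo $q$ form a subgroup of index at most $2.$ So there are positive squarefree products $\nu_1,\ldots,\nu_v$ of these primes that are independent modulo squares and are all squares modulo $q.$ Let
$$R=\Z[\sqrt{\nu_1},\ldots,\sqrt{\nu_v}]\cong\Z[t_1,\ldots,t_v]/(t_1^2-\nu_1,\ldots,t_v^2-\nu_v),$$
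and send each $\sqrt{\nu_i}$ to a square root of $\nu_i$ in $\F_q.$

The $\rho$ products $\prod_{i\in S}\sqrt{\nu_i},$ $S\subseteq[v],$ form a $\Z$-basis of $R.$ They are orthogonal for the form $\tau(ab),$ and their squares are positive integers. This gives (1). All of them except $1$ have trace zero, and there are finitely many choices of $R$ for a given $\rho.$ This gives (3). Finally, all conjugates of $a$ lie in $R.$ So if $a\neq 0$ and $\bar a=0,$ then the norm of $a$ is a nonzero multiple of $q,$ and $|a|^\rho\geq q.$
\end{proof}

\begin{theorem}\label{Thm:Construction}
Let $r\geq 2,$ $e\geq 3$ and $e\geq\min\{4,r\}.$ Let $\epsilon>0.$ For every sufficiently large prime $q$ and every $n\leq q^{\mu(e)-\epsilon},$ there is a code of length $n$ over $\F_q$ with distance at least $6$ and all-symbol excess at most $e.$
\end{theorem}
\begin{proof}
Take $R$ from lemma~\ref{Lemma:Ring}, with $\rho>\mu(e)/\epsilon.$ Put $m=e-2.$ Let $\Lambda\geq 8$ be an even constant depending only on $r$ and $e,$ and let $Y$ be a positive integer. Both are fixed below. Define
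$$A_\ell=Y^{2^{m-\ell}}\quad(0\leq\ell\leq m),\qquad M_\ell=\Lambda^\ell A_1\cdots A_{\ell-1}\quad(1\leq\ell\leq m).$$
Observe that $M_{\ell+1}=\Lambda M_\ell A_\ell$ and $M_\ell A_\ell^2=\Lambda^\ell A_0.$

A {\it label} is a tuple $(a_1,\ldots,a_m,z_1,\ldots,z_m)$ with $a_\ell\in B(A_\ell)$ and $z_\ell\in B(A_0).$ Given a label, set $x_0=0$ and
$$x_\ell=x_{\ell-1}+M_\ell a_\ell,\qquad y_\ell=z_\ell+\frac{M_\ell}{2}a_\ell^2+a_\ell x_{\ell-1},\qquad x=x_m.$$
These are elements of $R.$ By induction on $\ell,$
\begin{equation}\label{Eqn:Sizes}
|x_{\ell-1}|\leq M_\ell/4,\qquad|x_\ell|\leq 2M_\ell A_\ell,\qquad|y_\ell|\leq 2\Lambda^\ell A_0.
\end{equation}

The code has one group of $r+1$ coordinates for each label, indexed by $i\in[r+1].$ The symbols of each group must sum to zero. In addition there are $e$ global checks, in which coordinate $i$ of a group has the column
\begin{equation}\label{Eqn:Column}
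\left(i,\ \ \bar x i+i^2,\ \ \bar y_1i+\bar a_1i^2+i^3,\ \ \ldots,\ \ \bar y_mi+\bar a_mi^2+i^{m+2}\right).
\end{equation}
For a vector ${\bf c}$ on one group, put $\sigma_t=\sum_i{\bf c}(i)\,i^t.$ The local check says that $\sigma_0=0.$ The contribution of ${\bf c}$ to the global checks is
\begin{equation}\label{Eqn:Syndrome}
\left(\sigma_1,\ \ \bar x\sigma_1+\sigma_2,\ \ \left(\bar y_\ell\sigma_1+\bar a_\ell\sigma_2+\sigma_{\ell+2}\right)_{\ell\in[m]}\right).
\end{equation}
Suppose there is a nonzero codeword of weight at most $5.$ It has weight at least $2$ on each group that it meets, so it meets one or two groups.

\smallskip
{\bf Case 1:} The codeword meets one group. Then~(\ref{Eqn:Syndrome}) gives $\sigma_0=\cdots=\sigma_e=0.$ The weight is at most $\min\{5,r+1\}\leq e+1,$ which contradicts the invertibility of Vandermonde matrices.

\smallskip
{\bf Case 2:} The codeword meets two groups. Write it as ${\bf c}-{\bf c}',$ where ${\bf c}$ is supported in a set $J$ of three positions of one group, and ${\bf c}'$ has as its support a set $J'$ of two positions of the other. Primes will mark the quantities belonging to the second group. We show that the two labels are equal, which is a contradiction.

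Reduce the monomial $T^t$ in $\Z[T]$ modulo $\prod_{i\in J}(T-i)$ and modulo $\prod_{i\in J'}(T-i).$ Since $\sigma_0=\sigma'_0=0,$ we obtain
\begin{equation}\label{Eqn:Recurrence}
\sigma_t=\alpha_t\sigma_2+\beta_t\sigma_1,\qquad\sigma'_t=\gamma_t\sigma'_1\qquad(1\leq t\leq e),
\end{equation}
where $\alpha_t,\beta_t,\gamma_t$ are integers depending only on $t,J$ and $J'.$ Also $\sigma'_1\neq 0,$ since ${\bf c}'$ has weight $2.$ Scale the codeword so that $\sigma'_1=1.$

The vectors~(\ref{Eqn:Syndrome}) for ${\bf c}$ and ${\bf c}'$ are equal. Their first two entries give $\sigma_1=1$ and $\sigma_2=\bar x'-\bar x+\gamma_2.$ Substituting this in the remaining entries, we find that for every $\ell\in[m]$ the element
$$E_\ell=y'_\ell-y_\ell-(a_\ell+\alpha_{\ell+2})(x'-x)+\gamma_2(a'_\ell-a_\ell)-\kappa_\ell$$
of $R$ satisfies $\bar E_\ell=0.$ Here $\kappa_\ell=\alpha_{\ell+2}\gamma_2+\beta_{\ell+2}-\gamma_{\ell+2}.$ The integers $\kappa_\ell$ are bounded in terms of $r$ and $e.$ We fix $\Lambda$ so that $\Lambda>4|\kappa_\ell|$ for all $\ell,J$ and $J'.$

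We prove by downward induction on $\ell$ that $E_\ell=0,$ $a'_\ell=a_\ell$ and $\kappa_\ell=0.$ Suppose that $a'_i=a_i$ for all $i>\ell.$ Then $x'-x=x'_\ell-x_\ell.$ By~(\ref{Eqn:Sizes}) and the identity $M_\ell A_\ell^2=\Lambda^\ell A_0,$ we have $|E_\ell|\leq C A_0$ for a constant $C=C(r,e).$ We fix $Y$ to be the largest integer for which $CA_0<q^{1/\rho}.$ Part (2) of lemma~\ref{Lemma:Ring} now gives $E_\ell=0.$

Put $\xi=a'_\ell-a_\ell.$ Expanding the definitions gives
$$y'_\ell-y_\ell-a_\ell(x'_\ell-x_\ell)=z'_\ell-z_\ell+\frac{M_\ell}{2}\xi^2+\xi x'_{\ell-1}.$$
The elements $z_\ell,z'_\ell,x,x'$ and $\xi$ have trace zero. Therefore the equation $\tau(E_\ell)=0$ reads
$$\frac{M_\ell}{2}\|\xi\|^2+\tau(\xi x'_{\ell-1})=\kappa_\ell.$$
If $\xi\neq 0,$ then $\|\xi\|\geq 1,$ and by~(\ref{Eqn:Sizes}) the left side is at least
$$M_\ell\|\xi\|\left(\frac{\|\xi\|}{2}-\frac14\right)\geq\frac{M_\ell}{4}\geq\frac{\Lambda}{4}>|\kappa_\ell|.$$
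Hence $\xi=0,$ and then $\kappa_\ell=0.$ This completes the induction.

It follows that $x'=x.$ The equations $E_\ell=0$ now give $y'_\ell=y_\ell,$ and hence $z'_\ell=z_\ell,$ for all $\ell.$ So the labels are equal.

\smallskip
It remains to count the labels. We have $A_1\cdots A_m\cdot A_0^m=A_0^{m+1-2^{-m}}=A_0^{\mu(e)}$ and $A_0=\Omega(q^{1/\rho}).$ By part (3) of lemma~\ref{Lemma:Ring} there are $\Omega(q^{\mu(e)(1-1/\rho)})$ labels, which exceeds $q^{\mu(e)-\epsilon}$ for large $q.$ Keep $\lceil n/(r+1)\rceil$ groups, and delete surplus columns from the last group to reach length $n.$ Deleting columns of a parity check matrix does not decrease the distance. The resulting code has locality $r$ and is defined by $\lceil n/(r+1)\rceil+e$ checks.
\end{proof}

Apply the proof of theorem~\ref{Thm:Lower} to these codes, with $r=2,$ $s=1$ and $e=N+1.$ It produces induced matchings of size $q^{N-2^{1-N}-o(1)}$ in $\F_q^N$ for every $N\geq 2$ and prime $q.$ So the exponent in theorem~\ref{Thm:Matching} is sharp. It exceeds the exponent $N-1/N$ conjectured in~\cite{CY} whenever $N\geq 3.$

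\subsection{Locality for information symbols}

The next construction matches theorem~\ref{Thm:Residue}. It is a probabilistic variant of the greedy construction in~\cite{GXY}.

\begin{theorem}\label{Thm:Random}
Let $r\geq 1$ and $e\geq 4.$ There is a constant $c>0$ such that for every sufficiently large prime power $q$ and every $k\leq cq^{e-2},$ there is a code of dimension $k$ over $\F_q$ with distance at least $6$ and information excess at most $e.$
\end{theorem}
\begin{proof}
Let $g=\lceil k/r\rceil.$ Take $2g$ groups of $r+1$ coordinates, each with the check that its symbols sum to zero, and $e$ extra coordinates. Add $e$ global checks. Their columns are the unit vectors at the extra coordinates, and independent uniform vectors of $\F_q^e$ elsewhere.

A nonzero codeword of weight at most $5$ meets one or two groups. A fixed vector that meets some group passes the global checks with probability $q^{-e}.$ Up to scalars, $O(q^3)$ vectors of weight at most $5$ pass the local checks and meet exactly one given group. Likewise, $O(q^2)$ of them meet exactly two given groups. So the expected number of such codewords, up to scalars, is $O(gq^{3-e}+g^2q^{2-e}).$ This is at most $g$ if $c$ is small and $q$ is large.

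Fix an outcome with at most $g$ such codewords. Delete one group met by each of them, and keep $g$ of the remaining groups. Then delete $gr-k<r$ coordinates from one group. The resulting code has length $k+g+e$ and distance at least $6.$ The symbols of the groups, with one omitted from each group, can be chosen freely and determine all other symbols. They form an information set of $k$ coordinates of locality $r.$
\end{proof}

\section{Codes of Distance Six}\label{Sec:Six}

We now combine the bounds and the constructions. Recall the exponent $\beta(e,j)$ from~(\ref{Eqn:Main}).

\begin{theorem}\label{Thm:Six}
Let $r\geq 1,$ $e\geq 4,$ $0\leq j<r$ and $\epsilon>0.$ Consider codes over $\F_q$ of distance at least $6,$ information excess at most $e,$ and dimension $k\equiv-j\pmod r.$
\begin{enumerate}
\item Every such code has $k=O(q^{\beta(e,j)}).$
\item If $q$ is a sufficiently large prime, such a code exists for every $k\leq q^{\beta(e,j)-\epsilon}$ in this residue class.
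\end{enumerate}
For $r\geq 2,$ the largest length of a code of distance at least $6$ and all-symbol excess at most $e$ is $O(q^{\mu(e)})$ for all $q,$ and is $q^{\mu(e)-o(1)}$ for prime $q.$
\end{theorem}
\begin{proof}
If $j<e,$ apply theorems~\ref{Thm:Residue} and~\ref{Thm:Random}. If $j\geq e,$ then $r\geq 5,$ and part (1) follows from theorem~\ref{Thm:Lower}. For part (2), put $g=\lceil k/r\rceil$ and $n=k+g+e.$ Then $n=g(r+1)-(j-e),$ so $\lceil n/(r+1)\rceil=g.$ Theorem~\ref{Thm:Construction}, with $\epsilon/2$ in place of $\epsilon,$ gives a code of length $n,$ locality $r$ and dimension at least $k.$ Take a subcode of dimension $k.$ The last statement combines theorems~\ref{Thm:Lower} and~\ref{Thm:Construction}.
\end{proof}

\begin{corollary}\label{Cor:Optimal}
For fixed $r,$ the maximal length of an optimal $(r,6)$-code over $\F_q$ is as follows.
$$
\begin{array}{l|c|c|c|c}
 & r=1 & r=2,3 & r=4 & r\geq 5\\ \hline
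\mbox{information locality} & \Theta(q^2) & \Theta(q^2) & \Theta(q^2) & q^{11/4-o(1)}\\
\mbox{locality of all symbols} & \Theta(q) & q^{3/2-o(1)} & O(1) & q^{11/4-o(1)}
\end{array}
$$
The upper bounds hold for all $q,$ with no $o(1)$ term. The lower bounds that contain an $o(1)$ term are for prime $q.$
\end{corollary}
\begin{proof}
By~(\ref{Eqn:GHSY}), a code of distance at least $6$ and information excess at most $4$ is an optimal $(r,6)$-code. If $r\leq 4,$ then $j<4,$ so theorems~\ref{Thm:Residue} and~\ref{Thm:Random} give the first three entries of the first row. If $r\geq 5,$ the upper bounds follow from theorem~\ref{Thm:Lower}. The lower bounds follow from theorem~\ref{Thm:Six} with $e=j=4,$ whose proof gives locality $r$ for all symbols.

Now let $r\leq 4,$ and suppose all symbols have locality $r.$ An optimal code has $n=(r+1)\lceil k/r\rceil+4-j$ with $j\leq 3.$ So its all-symbol excess is at most $3,$ and at most $2$ if $r=1.$

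For $r\in\{2,3\},$ theorem~\ref{Thm:Lower} gives $n=O(q^{3/2}).$ Theorem~\ref{Thm:Construction} with $e=3$ gives codes of length $g(r+1)$ and dimension $k=gr-3.$ They are optimal because $\lceil k/r\rceil=g-1.$

For $r=4,$ the local words of a clean set form a space of dimension $4,$ while $h\leq 3.$ One of them would be a nonzero codeword of weight at most $5.$ So $G=0,$ and $n=O(1)$ by lemma~\ref{Lemma:Structure}.

For $r=1,$ the clean sets give distinct points of $\PG(1,q),$ so $n=O(q).$ This is attained by writing each symbol of a $[q,q-2,3]_q$ Reed--Solomon code twice.
\end{proof}

\section{Repair Groups of Larger Distance}\label{Sec:Delta}

Prakash, Kamath, Lalitha and Kumar~\cite{PKLK} extended~(\ref{Eqn:GHSY}) to codes whose repair groups have size at most $r+\delta-1$ and distance at least $\delta.$ Their bound is
$$n-k\geq d-1+\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1).$$
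The lengths of codes attaining it were studied in~\cite{CMST}. The parameters in the next theorem attain it with $d=2\delta+2.$

\begin{theorem}
Let $\delta\geq 2,$ $r\geq\delta+3$ and $\epsilon>0.$ Consider codes over $\F_q$ of dimension $gr-\delta-2$ and distance at least $2\delta+2$ whose coordinates split into $g$ groups of size $r+\delta-1,$ such that the restriction to each group has distance at least $\delta.$ Every such code has $g=O(q^{\delta+1-2^{-\delta}}).$ If $q$ is a sufficiently large prime, such a code exists for every $g\leq q^{\delta+1-2^{-\delta}-\epsilon}.$
\end{theorem}
\begin{proof}
Put $e=\delta+2,$ so that $\mu(e)=\delta+1-2^{-\delta}.$ The restrictions $\C_i$ of the code to the groups have dimension at most $r.$ So the code is the kernel of a linear map $\phi:\bigoplus_i\C_i\to\F_q^e,$ and all but at most $e$ of the $\C_i$ are MDS codes of dimension $r.$ In each of those, fix $\delta+1$ coordinates. Choose words ${\bf b}_i,{\bf b}'_i\in\C_i$ of weight $\delta$ on two different subsets of these coordinates. Combinations of ${\bf b}_i,{\bf b}'_i$ and ${\bf b}_{i'}$ have weight at most $2\delta+1.$ Hence the points $\phi({\bf b}_i)$ and the lines $\langle\phi({\bf b}_i),\phi({\bf b}'_i)\rangle$ form an induced matching in $\PG(e-1,q),$ and theorem~\ref{Thm:Matching} gives the bound.

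For existence we modify the proof of theorem~\ref{Thm:Construction}. Use the positions $i\in[r+\delta-1]$ and the local checks $\sum_i{\bf c}(i)i^t=0$ for $0\leq t\leq\delta-2.$ Multiply the column~(\ref{Eqn:Column}) by $i^{\delta-2}.$ Formula~(\ref{Eqn:Syndrome}) then holds with $\sigma_t=\sum_i{\bf c}(i)i^{t+\delta-2}.$

A nonzero codeword of weight at most $2\delta+1$ has weight at least $\delta$ on each group that it meets, so it meets one or two groups. In the first case its power sums of orders $0,\ldots,2\delta$ vanish, which is impossible. In the second case we can take $|J|=\delta+1$ and $|J'|=\delta.$ Reducing $T^{t+\delta-2}$ modulo $\prod_{i\in J}(T-i)$ and $\prod_{i\in J'}(T-i)$ gives~(\ref{Eqn:Recurrence}) with bounded integer coefficients. Also $\sigma'_1\neq 0,$ since ${\bf c}'$ has weight $\delta.$ The rest of Case~2 uses nothing else about ${\bf c}$ and ${\bf c}',$ and the count of labels is unchanged. Finally, keep $g$ groups and take a subcode of dimension $gr-e.$
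\end{proof}

\end{document}
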